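\documentclass[draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\calX}{{\cal X}}
\newcommand{\calY}{{\cal Y}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calP}{{\cal P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\Cinf}{C_q^{(\infty)}(W)}
\newcommand{\Cmar}{C_{q,margin}^{const}(W)}

\begin{document}

\title{A Simple Proof of the Capacity Theorem for the DMC with Mismatched Margin Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A discrete memoryless channel $W$ is decoded with a given additive metric $q$. Somekh-Baruch proved that if the decoded codeword must beat all others by a constant margin, then the capacity is $\Cinf$, the product-space limit of the LM rate.

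We give an elementary proof of this theorem, under the original assumptions and directly from the definition of $\Cinf$. The converse rests on one observation: a code that is reliable over $W$ with a margin is reliable over every channel allowed in the minimization that defines the multi-letter LM rate. This follows from Markov's inequality, and Fano's inequality then gives the result. The dual form of the LM rate is not used. The direct part is a short counting argument.

The soft converse for rational metrics follows at once. For real-valued metrics, one further estimate shows that a margin of order $n^{-1/2}$ suffices, and relaxes the error probability required in the soft converse from $o(n^{-1})$ to $o(n^{-1/2})$.
\end{abstract}

\section{Introduction}

A receiver is said to be mismatched when it ranks the codewords by a prescribed metric $q$, which need not be the log-likelihood of the channel $W$. The largest rate of reliable communication with such a receiver is the mismatch capacity $C_q(W)$. No computable formula for it is known, even for a discrete memoryless channel (DMC). A survey of the subject is given in \cite{Survey}.

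The basic lower bound is the LM rate of Csisz\'ar and K\"orner \cite{CK81} and Hui \cite{Hui83}. It is the minimum of a mutual information over auxiliary channels that preserve the output distribution and do not decrease the expected metric. Csisz\'ar and Narayan \cite{CN95} showed that the bound can be improved by applying it to blocks of $k$ letters. They conjectured that the limit $\Cinf$ of these rates equals $C_q(W)$, and proved this for the erasures-only metric. A recent account \cite{Scarlett26} lists the conjecture as open.

Somekh-Baruch \cite[Theorem 1]{SB18} proved that the conjectured formula is correct for a decoder that insists on a constant margin between the best codeword and the rest. She also proved a soft converse for the ordinary decoder \cite{SB15}, \cite[Theorem 3]{SB18}: for a rational metric, codes with error probability $o(1/n)$ have rate at most $\Cinf$. See also \cite[Section 8.3]{Survey}. More recently, Molina and Guill\'en i F\`abregas \cite{MG26} established an analogue of the conjecture for stochastic decoding, using information-spectrum bounds and uniform integrability.

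The converse in \cite{SB18} quotes the dual representation of the $n$-letter LM rate \cite{MKLS94,GLT00}. It then bounds the dual objective, an expected logarithm of a ratio of exponential sums, on an error event and on its complement, and balances the two bounds by tuning the dual parameter. The direct part is outlined by the method of types and relies on the continuity of a perturbed LM rate, for which \cite{CN95} is cited.

In this paper we prove the same theorem without these ingredients. For the converse, we run the margin decoder on the auxiliary channel itself. The constraint on the output distribution says that erasures are exactly as likely as before. The constraint on the metric says that the transmitted codeword is, on average, no further behind the leader than before, so it is rarely behind by a whole margin. The code is therefore reliable over the auxiliary channel, and Fano's inequality applies. This gives exactly the finite-length inequality reached in \cite{SB18}. For the direct part, we count the sequences that compete with the transmitted codeword by a single entropy inequality.

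Several ideas here are borrowed. Evaluating the multi-letter formula at the uniform distribution on a code goes back to the erasures-only converse of \cite{CN95}, and our argument can be viewed as an extension of that case. The gap $Z$ between the leader and the transmitted codeword also appears in the proof of \cite[Lemma 1]{SB18}. Transferring reliability to an auxiliary channel is the strategy of other mismatch converses, such as \cite[Theorem 4]{SB18} and \cite{KG21,SB22}. The direct part is a streamlined form of the constant-composition argument of \cite{CK81,Hui83}. What we add is the observation that, given a margin, the two LM constraints alone suffice to transfer reliability.

Sections \ref{sc:notation} and \ref{sc:prelim} fix the notation and the model. Section \ref{sc:main} contains the complete proof of the theorem and of the soft converse. Section \ref{sc:refine}, on which that proof does not depend, sharpens both results for real-valued metrics and applies them to threshold decoding. Section \ref{sc:conclusion} concludes.

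\section{Notation}\label{sc:notation}

Capital letters are random variables, and $x^n=(x_1,\dots,x_n)$. We write $P_U$ for the law of $U$ and $\calP(\calX)$ for the set of distributions on $\calX$. Two distributions are \emph{$\delta$-close} if their $L_1$ distance is at most $\delta$. Logarithms are natural.

The type of a sequence is its empirical distribution. We use one standard fact about types \cite[Chapter 2]{CKbook}: if $P_n$ is a type of length $n$ and $P_n\to P$, then the set $T(P_n)$ of sequences of type $P_n$ has size $e^{nH(P)+o(n)}$.

\section{Preliminaries}\label{sc:prelim}

Let $W$ be a DMC with finite alphabets $\calX$ and $\calY$. A metric is a function $q:\calX\times\calY\to[-\infty,\infty)$, extended to sequences by $q_n(x^n,y^n)=\frac1n\sum_{i=1}^n q(x_i,y_i)$. As in \cite[Theorem 1]{SB18}, we assume that for some finite $B$,
\begin{equation}\label{eq:bounded}
q(x,y)\le B \ \text{ for all } (x,y),\qquad q(x,y)\ge -B \ \text{ whenever } W(y|x)>0 .
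\end{equation}

A code $\calC_n$ is a list of codewords $x^n(1),\dots,x^n(M)$, used with equal probabilities. Its rate is $\frac1n\log M$. For $\delta>0$, the \emph{$\delta$-margin decoder} outputs $m$ if $m$ is the unique message such that
\begin{equation}
q_n(x^n(m),y^n)\ge q_n(x^n(j),y^n)+\delta\qquad\text{for all } j\ne m,
\end{equation}
and it erases if there is no such message. The \emph{ordinary decoder} requires instead that $q_n(x^n(m),y^n)>q_n(x^n(j),y^n)$ for all $j\neq m$. Erasures count as errors.

\begin{definition}
A rate $R$ is achievable with margin $\delta$ if there are codes $\calC_n$, $n\ge1$, whose rates have limit inferior at least $R$ and whose average error probability under the $\delta$-margin decoder tends to zero. The supremum of the rates achievable with some $\delta>0$ is denoted $\Cmar$.
\end{definition}

\begin{definition}
Let $P\in\calP(\calX^k)$ and $(X^k,Y^k)\sim P\times W^k$. A channel from $\calX^k$ to $\calY^k$, not necessarily memoryless, is \emph{admissible for $P$} if its output $\tY^k$ on input $X^k$ satisfies
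\begin{equation}\label{eq:admissible}
P_{\tY^k}=P_{Y^k},\qquad \E\, q_k(X^k,\tY^k)\ge \E\, q_k(X^k,Y^k).
\end{equation}
Let $I_q(P)$ be the minimum of $I(X^k;\tY^k)$ over the admissible channels, and set
\begin{equation}
C_q^{(k)}(W)=\frac1k\sup_{P\in\calP(\calX^k)}I_q(P),\qquad \Cinf=\limsup_{k\to\infty}C_q^{(k)}(W).
\end{equation}
\end{definition}

\section{Two Characterizations of $\Cinf$}\label{sc:main}

Both converses of this section come from the following lemma. Given a code, let $J$ be the message, $X^n=x^n(J)$ the codeword and $Y^n$ the output of $W^n$. Define
\begin{equation}
q_{\max}(y^n)=\max_m q_n(x^n(m),y^n),\qquad Z=q_{\max}(Y^n)-q_n(X^n,Y^n)\ge0 .
\end{equation}

\begin{lemma}\label{lm:main}
If a code with $M$ messages has average error probability at most $\epsilon$ under the $\delta$-margin decoder, then $\E Z\le 2B\epsilon$ and
\begin{equation}\label{eq:main}
nC_q^{(n)}(W)\ \ge\ \Big(1-\epsilon-\frac{\E Z}{\delta}\Big)\log M-\log 2 .
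\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:bounded}, both terms of $Z$ lie in $[-B,B]$ almost surely. Since $Z=0$ when decoding is correct, $\E Z\le2B\epsilon$.

Send $X^n$ through any channel admissible for $P_{X^n}$, obtaining $\tY^n$, and put $\tZ=q_{\max}(\tY^n)-q_n(X^n,\tY^n)\ge0$. By \eqref{eq:admissible}, the first term of $\tZ$ has the same mean as that of $Z$, and the subtracted term has no smaller mean. Hence
\begin{equation}
\E\tZ\le\E Z .
\end{equation}
Now apply the $\delta$-margin decoder to $\tY^n$. It can fail in two ways.
\begin{itemize}
\item It erases. This event depends on the output alone, and $P_{\tY^n}=P_{Y^n}$, so its probability is at most $\epsilon$.
\item It outputs a wrong message. Then $\tZ\ge\delta$, which by Markov's inequality has probability at most $\E Z/\delta$.
\end{itemize}
By data processing and Fano's inequality, $I(X^n;\tY^n)\ge I(J;\tY^n)\ge(1-\epsilon-\E Z/\delta)\log M-\log2$. Minimizing over the admissible channel gives \eqref{eq:main}.
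\end{proof}

\subsection{$\Cinf$ is the Capacity with a Constant Margin}

\begin{theorem}[{\cite[Theorem 1]{SB18}}]\label{th:margin}
If $q$ satisfies \eqref{eq:bounded}, then
\begin{equation}
\Cinf=\Cmar .
\end{equation}
\end{theorem}

\begin{proof}
\underline{Proof of $\Cinf\ge\Cmar$}:
Suppose that codes of rates $R_n$ have error probabilities $\epsilon_n\to0$ with a fixed margin $\delta$. Lemma \ref{lm:main} gives
\begin{equation}\label{eq:converse}
C_q^{(n)}(W)\ge\Big(1-\epsilon_n-\frac{2B\epsilon_n}{\delta}\Big)R_n-\frac{\log2}{n},
\end{equation}
so $\limsup_n R_n\le\Cinf$.

\medskip
\noindent\underline{Proof of $\Cinf\le\Cmar$}:
We start with $k=1$. Fix $P\in\calP(\calX)$ and $0<R<R'<I_q(P)$. Let $(X,Y)\sim P\times W$ and $\mu=\E\,q(X,Y)$.

\emph{The margin.} There is a $\delta>0$ such that, for all random pairs $(U,V)$ in $\calX\times\calY$,
\begin{equation}\label{eq:compact}
\left.\begin{array}{l}
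P_U \text{ is $\delta$-close to } P,\quad P_V \text{ is $\delta$-close to } P_Y,\\
\E\, q(U,V)\ge\mu-2\delta
\end{array}\right\}\ \Longrightarrow\ H(U|V)\le H(P)-R' .
\end{equation}
Otherwise, take counterexamples with $\delta\to0$. Their laws are supported on $\{q>-\infty\}$. On the compact set of such laws, all the quantities in \eqref{eq:compact} are continuous. A limit point therefore defines an admissible channel with $I(U;V)\le R'<I_q(P)$, a contradiction.

\emph{The competitors.} Choose types $P_n\to P$, and let $n$ be so large that $P_n$ is $\delta$-close to $P$. For $y^n$ whose type is $\delta$-close to $P_Y$, let
\begin{equation}
\calL(y^n)=\{x^n\in T(P_n):\ q_n(x^n,y^n)\ge\mu-2\delta\}.
\end{equation}
If this set is nonempty, draw $U^n$ uniformly from it, and independently draw $S$ uniformly from $\{1,\dots,n\}$. The pair $(U_S,y_S)$ has as marginals $P_n$ and the type of $y^n$, and $\E\,q(U_S,y_S)=\E\,q_n(U^n,y^n)\ge\mu-2\delta$. So \eqref{eq:compact} applies to it, and
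\begin{equation}\label{eq:count}
\log|\calL(y^n)|=H(U^n)\le nH(U_S|S)\le nH(U_S|y_S)\le n\big(H(P)-R'\big).
\end{equation}

\emph{The code.} Draw $M=\lceil e^{nR}\rceil$ codewords independently and uniformly from $T(P_n)$. Given the transmitted codeword $X^n$, the output letters are independent. By Chebyshev's inequality, with probability tending to one, the type of $Y^n$ is $\delta$-close to $P_Y$ and $q_n(X^n,Y^n)\ge\mu-\delta$. On this event the $\delta$-margin decoder is correct unless another codeword lies in $\calL(Y^n)$. The other codewords are independent of $(X^n,Y^n)$, so by \eqref{eq:count} this has probability at most
\begin{equation}
(M-1)\,\frac{e^{n(H(P)-R')}}{|T(P_n)|}\le e^{-n(R'-R)+o(n)}\to0 .
\end{equation}
Thus some sequence of codes achieves $R$ with margin $\delta$.

\emph{General $k$.} The pair $(W^k,q_k)$ also satisfies \eqref{eq:bounded}. Applying the above to it achieves any rate below $C_q^{(k)}(W)$, with some margin $\delta$, at the lengths $k\ell$. For $k\ell<n<k(\ell+1)$, append the same $n-k\ell$ letters to every codeword. This adds the same almost surely finite amount to every unnormalized metric, and leaves a margin of $\delta k\ell/n\ge\delta/2$. Hence $\Cmar\ge C_q^{(k)}(W)$ for every $k$.
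\end{proof}

\subsection{A Soft Converse for the Ordinary Decoder}

Let $\eta_n$ be the least finite positive value of $q_n(x^n,y^n)-q_n(\bar x^n,y^n)$ over all $x^n,\bar x^n,y^n$, with $\eta_n=1$ if there is none. Call $q$ \emph{rational} if its finite values are multiples of $1/D$ for some positive integer $D$. In that case $\eta_n\ge1/(nD)$.

\begin{theorem}[{\cite[Theorem 3]{SB18}}]\label{th:soft}
Let $q$ satisfy \eqref{eq:bounded}, and let codes of rates $R_n$ have error probabilities $\epsilon_n$ under the ordinary decoder. If $\epsilon_n/\eta_n\to0$, then $\limsup_nR_n\le\Cinf$. For rational $q$, it suffices that $n\epsilon_n\to0$.
\end{theorem}

\begin{proof}
The ordinary decoder is the $\eta_n$-margin decoder, so \eqref{eq:converse} holds with $\delta=\eta_n$. The sequence $\eta_n$ is bounded, so $\epsilon_n\to0$, and the coefficient of $R_n$ tends to one.
\end{proof}

\section{A Refinement for Real-Valued Metrics}\label{sc:refine}

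So far the memorylessness of $W$ has played no role in the converse. Using it improves the bound $\E Z\le2B\epsilon$ by a factor of order $\sqrt n$. In this section only, we exclude the value $-\infty$ and take $B$ with $|q|\le B$ everywhere. We are not aware of earlier statements of the two results below.

We need the Efron--Stein inequality \cite[Theorem 3.1]{BLM}. If $Z$ is a square-integrable function of independent variables $Y_1,\dots,Y_n$, and $Z_i'$ is its value when $Y_i$ is replaced by an independent copy, then $\Var Z\le\sum_i\E\big[(Z-Z_i')_+^2\big]$.

\begin{theorem}\label{th:root}
Let $q$ be real-valued, and let codes of rates $R_n$ have error probabilities $\epsilon_n\to0$ under the $\delta_n$-margin decoder. If $\epsilon_n/(\delta_n\sqrt n)\to0$, then $\limsup_nR_n\le\Cinf$. In particular:
\begin{enumerate}
\item[(a)] for every $c>0$, the capacity with margin $\delta_n=c/\sqrt n$ is $\Cinf$;
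\item[(b)] for rational $q$, the conclusion of Theorem \ref{th:soft} holds whenever $\sqrt n\,\epsilon_n\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep only the messages whose conditional error probability is at most $2\epsilon_n$. At least half remain, and their error probabilities do not increase. Take $n$ so large that $2\epsilon_n\le1/2$.

Define $Z$ for the smaller code, and condition on the message. Then $p=\Pr\{Z>0\}\le2\epsilon_n$. Changing one output letter changes $Z$ by at most $4B/n$, and $(Z-Z_i')_+$ vanishes when $Z=0$. Therefore $\Var Z\le16B^2p/n$. By the Cauchy--Schwarz inequality,
\begin{equation}
(\E Z)^2\le p\,\E Z^2=p\Var Z+p\,(\E Z)^2 .
\end{equation}
Since $p\le1/2$, we get $(\E Z)^2\le32B^2p^2/n$, and so $\E Z\le12B\epsilon_n/\sqrt n$. The same bound holds after averaging over the message. The coefficient of $\log M$ in \eqref{eq:main} now tends to one, which proves the first claim.

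For (a), take $\delta_n=c/\sqrt n$ and use Theorem \ref{th:margin} for achievability. For (b), take $\delta_n=1/(nD)$.
\end{proof}

The \emph{$\tau$-threshold decoder} outputs the unique message whose metric is at least $\tau$, and erases if there is no unique such message. In \cite[Theorem 2]{SB18}, the central limit theorem is used to convert a threshold into a margin, for codes whose compositions converge at speed $o(n^{-1/2})$. It is asked there whether the resulting bound $\Cinf$ holds for all codes. Combining that idea with Theorem \ref{th:root} answers the question under a nondegeneracy condition.

\begin{corollary}
Let $q$ be real-valued, and suppose that for every $x$ the variance of $q(x,Y)$ under $Y\sim W(\cdot|x)$ is positive. Then the capacity with threshold decoding is $\Cinf$, whether the threshold is constant or may depend on $n$.
\end{corollary}

\begin{proof}
Consider the codes in the direct part of Theorem \ref{th:margin}. With probability tending to one, the transmitted codeword has metric at least $\mu-\delta$ and all the others have metric below $\mu-2\delta$. Padding changes the metrics by $O(1/n)$, so the constant threshold $\mu-3\delta/2$ succeeds.

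Conversely, let codes have error probabilities $\epsilon_n\to0$ with thresholds $\tau_n$. Expurgate as above, so that every message has error probability at most $2\epsilon_n$. Let $v>0$ be the smallest of the variances. Given a codeword $x^n$, the metric $q_n(x^n,Y^n)$ has some mean $a$ and standard deviation $\sigma\ge\sqrt{v/n}$. The Berry--Esseen theorem for independent summands \cite[Section XVI.5]{Feller} gives
\begin{equation}
\sup_t\Big|\Pr\{q_n(x^n,Y^n)<t\}-\Phi\Big(\frac{t-a}{\sigma}\Big)\Big|\le\frac{\kappa}{\sqrt n},
\end{equation}
where $\Phi$ is the standard normal distribution function and $\kappa$ depends only on $B$ and $v$. At $t=\tau_n$ the probability is at most $2\epsilon_n$, so $(\tau_n-a)/\sigma\to-\infty$ uniformly over the codewords. Since $n^{-1/2}/\sigma\le v^{-1/2}$, it follows that $\Pr\{q_n(x^n,Y^n)<\tau_n+n^{-1/2}\}\to0$ uniformly as well. All other codewords fall below $\tau_n$ with probability at least $1-2\epsilon_n$. The codes are thus reliable with margin $n^{-1/2}$, and Theorem \ref{th:root} applies.
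\end{proof}

\section{Conclusion}\label{sc:conclusion}

The two constraints that define the LM rate correspond to the two ways in which a margin decoder can fail. The output constraint controls erasures, and the metric constraint controls undetected errors. With this reading, the margin converse and the soft converse of \cite{SB18} need only the inequalities of Markov and Fano.

The Csisz\'ar--Narayan conjecture is not settled by these arguments. For a real-valued metric, Theorem \ref{th:root} shows that a code sequence operating above $\Cinf$ could not be reliable with any margin $c/\sqrt n$. If the metric is also rational, its error probability could not be $o(n^{-1/2})$.

\begin{thebibliography}{99}

\bibitem{Survey}
J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and A.~Martinez, ``Information-theoretic foundations of mismatched decoding,'' \emph{Found. Trends Commun. Inf. Theory}, vol.~17, no.~2--3, 2020. arXiv:2003.11694.

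\bibitem{CK81}
I.~Csisz\'ar and J.~K\"orner, ``Graph decomposition: A new key to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, pp.~5--12, 1981.

\bibitem{Hui83}
J.~Y.~N. Hui, ``Fundamental issues of multiple accessing,'' Ph.D. dissertation, MIT, 1983.

\bibitem{CN95}
I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~1, pp.~35--43, 1995.

\bibitem{Scarlett26}
J.~Scarlett, ``Diagnosing the refuted mismatched decoding converse for binary-input channels,'' arXiv:2609.28109, 2026.

\bibitem{SB18}
A.~Somekh-Baruch, ``Converse theorems for the DMC with mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~9, 2018. arXiv:1805.10695.

\bibitem{SB15}
A.~Somekh-Baruch, ``Multi-letter converse bounds for the mismatched discrete memoryless channel with an additive metric,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

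\bibitem{MG26}
F.~Molina and A.~Guill\'en i F\`abregas, ``Mismatch capacity under stochastic decoding,'' arXiv:2604.17964, 2026.

\bibitem{MKLS94}
N.~Merhav, G.~Kaplan, A.~Lapidoth, and S.~Shamai (Shitz), ``On information rates for mismatched decoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~6, pp.~1953--1967, 1994.

\bibitem{GLT00}
A.~Ganti, A.~Lapidoth, and \.I.~E. Telatar, ``Mismatched decoding revisited: General alphabets, channels with memory, and the wide-band limit,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~7, pp.~2315--2328, 2000.

\bibitem{KG21}
E.~Asadi Kangarshahi and A.~Guill\'en i F\`abregas, ``A single-letter upper bound to the mismatch capacity,'' \emph{IEEE Trans. Inf. Theory}, 2021. arXiv:2004.01785.

\bibitem{SB22}
A.~Somekh-Baruch, ``A single-letter upper bound on the mismatch capacity via multicast transmission,'' \emph{IEEE Trans. Inf. Theory}, 2022. arXiv:2007.14322.

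\bibitem{CKbook}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.

\end{thebibliography}

\end{document}
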